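\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{defn}{Definition}[section]
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{cor}[defn]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[defn]{Remark}
\newtheorem{exmp}[defn]{Example}
\numberwithin{equation}{section}

\newcommand{\uu}{\mathfrak u}
\newcommand{\vv}{\mathfrak v}
\newcommand{\ww}{\mathfrak w}
\newcommand{\xx}{\mathfrak x}
\newcommand{\yy}{\mathfrak y}
\newcommand{\zz}{\mathfrak z}
\newcommand{\LOfd}{\mathrm{LO}_{\mathrm{fd}}}
\newcommand{\dLOfdb}{\mathrm{dLO}_{\mathrm{fd}}^{11}}

\begin{document}

\title{Hammocks for string algebras via self-similarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Sinha, Kuber, Sengupta and Kale that
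the hammocks for a string algebra are bounded discrete linear orders of
\emph{finite description}. We cut a hammock into intervals so that a copy of
the whole hammock separates any two points of distinct intervals. This
self-similarity produces the required shuffle, and handles domestic and
non-domestic algebras at once. The proof needs neither the combinatorics of
bands nor Heilbrunner's theorem on fixed-point equations.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
Throughout, $\Lambda$ denotes a string algebra over a field $\mathcal K$.
Hammocks originate in the work of Brenner \cite{Brenner}, and record how maps
between indecomposable modules factor. For $\Lambda$, Schr\"oer
\cite{SchThesis,SchRadical} described hammocks that are linearly ordered sets
of strings. There is one such order $(H_l^i(\xx_0),<_l)$ for each string
$\xx_0$ and each parity $i\in\{1,-1\}$, and its order type is our subject.

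Our reference for linear orders is \cite{Rosenstein}. We write $\mathbf n$,
$\omega$, $\omega^*$ and $\zeta$ for the order types of an $n$-element chain,
the natural numbers, the negative integers and the integers. Order sums are
written using $+$ and $\sum$, and $L\cdot I$ means $\sum_{k\in I}L$. An
\emph{interval} is a convex subset, and a \emph{condensation} is a partition
into non-empty intervals, which we call \emph{blocks}. The class $\LOfd$ of
finite description linear orders (Definition \ref{defn:LOfd}) goes back to
L\"auchli and Leonard \cite{LL}.

Sardar and Kuber \cite{SKdom} computed the order types of hammocks when
$\Lambda$ is domestic. Sinha, Kuber, Sengupta and Kale
\cite[Theorem~11.9]{SKSK} then showed, for arbitrary $\Lambda$, that every
hammock is a bounded discrete member of $\LOfd$. Their argument
\cite[\S\S~5--11]{SKSK} proceeds through prime bands, the components of the
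bridge quiver, neighbour operators attached to these components, and a dense
set of strings called centers.

The simplest earlier proof known to us is due to Srivastava and Kuber
\cite{SrK}. Building on the work of Rees \cite{Rees}, they present a hammock as
the language of a finite automaton under inorder, and convert the automaton
into a system of word equations. They identify the hammock with the universal
solution of this system in the sense of Courcelle \cite{Courcelle}, and then
apply Heilbrunner's theorem \cite{Heilbrunner} that such solutions have finite
descriptions. The order-theoretic difficulty lies in this last theorem, which
is proved by an algorithm for solving the equations.

We prove \cite[Theorem~11.9]{SKSK} directly (Theorem \ref{main}), without
setting up or solving such a system. Call two strings $H$-equivalent if they
can be extended by the same words, and say that a string \emph{returns} to
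$\xx$ if one of its extensions is $H$-equivalent to $\xx$. Put two strings of
the hammock of $\xx$ in the same block when only finitely many returning
strings lie between them. Each block is then assembled from two finite or
eventually periodic sums of orders known by induction (Lemma \ref{lem:blocks}).
Any two strings in distinct blocks enclose a copy of the entire hammock
(Proposition \ref{prop:copy}), and hence a copy of every block other than the
first and the last. So those blocks form a shuffle. The saving comes from this
last step: we never have to find out which blocks occur, or whether the shuffle
is empty. The only result used without proof is Proposition \ref{prop:colour},
which is needed to define shuffles in the first place.

Several ingredients are taken from earlier work. The facts about strings in
\S~\ref{sec:hammocks} are known; they include what the automaton of \cite{SrK}
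encodes. Condensation is a classical way of finding shuffles
\cite{LL,Rosenstein}. An induction along reachability, leading to periodic ends
on either side of a shuffle, is also the general shape of the arguments in
\cite{Heilbrunner,SKSK}. The principle that convex copies of a countable order
inside itself give rise to a shuffle appears in the work of Ervin and Gu
\cite{EG}, and Lemma \ref{lem:shuffle} is an easy variant of it. Our
contribution is the choice of a condensation for which both the self-similarity
and the finite description of the blocks can be checked in a few lines.

In \S~\ref{sec:orders} we define $\LOfd$ and give a criterion for recognizing
shuffles. Strings and hammocks are recalled, with proofs, in
\S~\ref{sec:hammocks}. The condensation is studied in
\S~\ref{sec:condensation}. In \S~\ref{sec:main} we deduce the theorem, followed
by a recursive formula for the order type and an example.

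\section{Shuffles and finite description linear orders}\label{sec:orders}
The definition of a shuffle rests on the coloured version of Cantor's
characterization of the rationals.

\begin{prop}\label{prop:colour}
\cite[Theorems~7.11, 7.13]{Rosenstein} Let $n\geq1$. Up to colour-preserving
isomorphism, there is exactly one countably infinite linear order $D_n$ without
endpoints, coloured by $\{1,\dots,n\}$, in which every colour occurs strictly
between any two distinct points.
\end{prop}

The \emph{shuffle} $\Xi(L_1,\dots,L_n)$ of linear orders $L_1,\dots,L_n$ is
obtained from $D_n$ by replacing each point of colour $j$ with a copy of $L_j$.
For $n=0$ the shuffle is $\mathbf 0$.

\begin{defn}\label{defn:LOfd}
Let $\LOfd$ be the least isomorphism-closed class of linear orders that
contains $\mathbf 0$ and $\mathbf 1$, and contains $L_1+L_2$, $L_1\cdot\omega$,
$L_1\cdot\omega^*$ and $\Xi(L_1,\dots,L_n)$ whenever it contains all the $L_j$.
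Let $\dLOfdb$ be the class of its bounded discrete members.
\end{defn}

Here \emph{bounded} means having a minimum and a maximum, and \emph{discrete}
means that each non-maximal element has an immediate successor and each
non-minimal element has an immediate predecessor.

\begin{rem}\label{rem:periodic}
If $P_0,P_1,\ldots\in\LOfd$ and there are $s\geq0$ and $p\geq1$ with
$P_{k+p}\cong P_k$ for all $k\geq s$, then
$$\sum_{k\in\omega}P_k\cong
P_0+\dots+P_{s-1}+(P_s+\dots+P_{s+p-1})\cdot\omega\in\LOfd.$$
The dual statement holds for sums indexed by $\omega^*$.
\end{rem}

A condensation of a bounded linear order has a first and a last block; call all
other blocks \emph{inner}.

\begin{lem}\label{lem:shuffle}
Let $L$ be a countable bounded linear order with a condensation whose blocks
have only finitely many order types. Write $y\sim z$ if $y$ and $z$ lie in the
same block. Suppose that, whenever $a<b$ and $a\not\sim b$, there is an
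isomorphism $f$ from $L$ onto an interval contained in $(a,b)$ such that
$$f(y)\sim f(z)\iff y\sim z\qquad\text{for all }y,z\in L.$$
Then either $L$ is a single block, or $L\cong A+\Xi(L_1,\dots,L_n)+Z$, where
$A$ and $Z$ are the first and last blocks and $L_1,\dots,L_n$, $n\geq0$, are
the distinct order types of the inner blocks.
\end{lem}
\begin{proof}
Take $a,b,f$ as in the hypothesis, and let $K$ be an inner block. Then
$f(K)=K'\cap f(L)$ for some block $K'$. The interval $K'$ meets the interval
$f(L)$ but contains neither of its endpoints $f(\min L)$ and $f(\max L)$. Hence
$K'\subseteq f(L)$, so that $f(K)=K'$ is a block contained in $(a,b)$.

Thus every $L_j$ occurs as a block strictly between any two distinct blocks. If
$n\geq1$, it follows that the inner blocks, coloured by their order types, form
a copy of $D_n$, and so their sum is $\Xi(L_1,\dots,L_n)$. If $n=0$, both this
sum and the shuffle are empty.
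\end{proof}

\section{Fundamentals of hammocks}\label{sec:hammocks}
We use the conventions of \cite{BR,SKSK}. The algebra
$\Lambda=\mathcal{KQ}/\langle\rho\rangle$ is finite dimensional, $\mathcal Q$
is a finite quiver, and $\rho$ is a finite set of paths of length at least $2$,
subject to two conditions.
\begin{enumerate}
\item[(S1)] At most two arrows start, and at most two arrows end, at each
vertex.
\item[(S2)] For each arrow $b$, at most one path $ab$ and at most one path $bc$
of length $2$ lie outside $\rho$.
\end{enumerate}
Arrows are \emph{direct syllables} and their formal inverses are \emph{inverse
syllables}. A \emph{string} $\xx$ of length $|\xx|=n\geq1$ is a walk
$\alpha_n\cdots\alpha_1$, read from right to left, in which
$\alpha_{k+1}\neq\alpha_k^{-1}$ for all $k$ and no subword lies in
$\rho\cup\rho^{-1}$. Each vertex $v$ also carries two strings $1_{(v,\pm1)}$ of
length $0$. The sign functions of \cite{BR} divide the syllables starting at
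$v$ between these two strings, giving each at most one direct and at most one
inverse syllable. For a string $\uu$ of positive length, $\uu1_{(v,j)}$ is
defined, and equals $\uu$, exactly when the first syllable of $\uu$ is given to
$1_{(v,j)}$.

For any string $\xx$ there is at most one string $\xx^-:=\beta\xx$ with $\beta$
a direct syllable, and at most one string $\xx^+:=\alpha\xx$ with $\alpha$ an
inverse syllable. For $|\xx|=0$ this is the convention above. For $|\xx|>0$ it
follows from (S2) if the new syllable has the same direction as the last
syllable of $\xx$, and from (S1) otherwise.

\begin{defn}
The \emph{hammock} $H_l(\xx)$ is the set of all strings $\uu\xx$, where $\uu$
is a possibly empty word. It is linearly ordered by requiring
$\vv\ww^-<_l\ww$ and $\ww<_l\vv\ww^+$ for all $\ww\in H_l(\xx)$ and all words
$\vv$, whenever these strings exist.
\end{defn}

If $\xx^-$ or $\xx^+$ does not exist, then every set attached to it is taken to
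be empty. The definition gives
\begin{equation}\label{eq:split}
H_l(\xx)=H_l(\xx^-)+\{\xx\}+H_l(\xx^+).
\end{equation}
The hammocks of parity $-1$ and $1$ are the suborders
\begin{equation}\label{eq:parity}
H_l^{-1}(\xx):=H_l(\xx^-)+\{\xx\},\qquad H_l^1(\xx):=\{\xx\}+H_l(\xx^+).
\end{equation}
Repeated use of \eqref{eq:split} shows that $H_l(\yy)$ is an interval in
$H_l(\xx)$ for each $\yy\in H_l(\xx)$. Note also that hammocks are countable,
and that a given string lies in $H_l(\ww)$ for only finitely many $\ww$.

The first part of the next result is due to Schr\"oer \cite{SchThesis}; for the
second, compare \cite[Proposition~4.3]{SKSK}.

\begin{prop}\label{prop:basic}
Let $\xx$ be a string.
\begin{enumerate}
\item The order $H_l(\xx)$ is bounded and discrete.
\item Each non-empty interval $I$ of $H_l(\xx)$ contains a string $\ww$, called
its \emph{pivot}, such that $I\subseteq H_l(\ww)$.
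\end{enumerate}
\end{prop}
\begin{proof}
(1) As $\Lambda$ is finite dimensional, the sequence
$\xx,\xx^-,\xx^{--},\dots$ terminates. By \eqref{eq:split} its last term is the
minimum of $H_l(\xx)$. Dually there is a maximum.

We find an immediate successor of a non-maximal $\yy\in H_l(\xx)$ by induction
on $|\yy|-|\xx|$. If $\yy$ is the maximum of its summand in \eqref{eq:split},
take the minimum of the next non-empty summand. Otherwise $\yy$ is a
non-maximal element of $H_l(\xx^-)$ or $H_l(\xx^+)$, and the induction
hypothesis applies. Predecessors are dual.

(2) Choose the longest $\ww\in H_l(\xx)$ with $I\subseteq H_l(\ww)$. The
interval $I$ is contained in neither $H_l(\ww^-)$ nor $H_l(\ww^+)$, so it
contains $\ww$ by \eqref{eq:split}.
\end{proof}

Following \cite{SKvar}, call strings $\yy$ and $\yy'$ \emph{$H$-equivalent},
written $\yy\equiv_H\yy'$, if $\uu\yy$ and $\uu\yy'$ are strings for exactly
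the same words $\uu$. We refer to the equivalence classes as
\emph{$H$-classes}. Their finiteness expresses the regularity of the set of
strings \cite{Rees}.

\begin{prop}\label{prop:classes}
There are only finitely many $H$-classes. If $\yy\equiv_H\yy'$, then the
\emph{transport} $\uu\yy\mapsto\uu\yy'$ is an order isomorphism
$H_l(\yy)\to H_l(\yy')$ that sends each string to an $H$-equivalent one.
\end{prop}
\begin{proof}
Let $N\geq2$ bound the lengths of the paths in $\rho$. Whether a word is a
string is decided by its subwords of length at most $N$. Hence two strings of
length at least $N$ with the same last $N$ syllables are $H$-equivalent, and
there are only finitely many shorter strings. By the definition of $\equiv_H$,
the transport is a bijection and $\uu\yy\equiv_H\uu\yy'$. It preserves the
order because the comparison of $\uu\yy$ with $\vv\yy$ depends only on $\uu$
and $\vv$.
\end{proof}

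\section{A self-similar condensation}\label{sec:condensation}
In this section we fix a string $\xx$ and work inside $H_l(\xx)$.

\begin{defn}\label{defn:blocks}
A string $\yy\in H_l(\xx)$ \emph{returns} if $H_l(\yy)$ contains a string
$H$-equivalent to $\xx$. A subset of $H_l(\xx)$ is \emph{thin} if only finitely
many of its elements return. Write $\yy\sim\zz$ if the closed interval with
endpoints $\yy$ and $\zz$ is thin.
\end{defn}

Finite sets, subsets of thin sets and finite unions of thin sets are thin. So
$\sim$ is an equivalence relation whose classes are intervals; these are our
blocks. For $\yy\in H_l(\xx)$ set
$$A(\yy):=\{\zz\in H_l(\yy)\mid\zz\sim\min H_l(\yy)\},\qquad
Z(\yy):=\{\zz\in H_l(\yy)\mid\zz\sim\max H_l(\yy)\}.$$
In particular, $A(\xx)$ and $Z(\xx)$ are the first and last blocks.

\begin{rem}\label{rem:transport}
By Proposition \ref{prop:classes}, whether a string returns depends only on its
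$H$-class. For $H$-equivalent $\yy,\yy'\in H_l(\xx)$, the transport
$H_l(\yy)\to H_l(\yy')$ is an isomorphism between intervals of $H_l(\xx)$ that
preserves $H$-classes. It therefore preserves and reflects both thinness and
$\sim$.
\end{rem}

The condensation is self-similar in the following sense.

\begin{prop}\label{prop:copy}
If $\yy<_l\zz$ and $\yy\not\sim\zz$, then $H_l(\xx')\subseteq(\yy,\zz)$ for
some $\xx'\equiv_H\xx$.
\end{prop}
\begin{proof}
There are infinitely many returning strings $\ww\in(\yy,\zz)$, so we can choose
one for which $H_l(\ww)$ contains neither $\yy$ nor $\zz$. Being an interval,
$H_l(\ww)$ then lies in $(\yy,\zz)$. As $\ww$ returns, $H_l(\ww)$ contains some
$\xx'\equiv_H\xx$, and hence all of $H_l(\xx')$.
\end{proof}

It remains to describe the individual blocks.

\begin{lem}\label{lem:blocks}
Suppose that $H_l(\yy)\in\LOfd$ for every $\yy\in H_l(\xx)$ that does not
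return. Then the blocks lie in $\LOfd$ and have only finitely many order types.
\end{lem}
\begin{proof}
First, every thin hammock $H_l(\yy)$ lies in $\LOfd$, by induction on the
number of returning strings in it. Indeed, if $\yy$ does not return, this is
the hypothesis. If $\yy$ returns, then $H_l(\yy^-)$ and $H_l(\yy^+)$ contain
fewer returning strings, and \eqref{eq:split} applies.

Next we show that $A(\yy)\in\LOfd$ for every $\yy\in H_l(\xx)$. From
\eqref{eq:split} we get
\begin{equation}\label{eq:first}
A(\yy)=\begin{cases}
H_l(\yy^-)+\{\yy\}+A(\yy^+)&\text{if $H_l(\yy^-)$ is thin},\\
A(\yy^-)&\text{otherwise}.
\end{cases}
\end{equation}
Write this as $A(\yy_0)=P_0+A(\yy_1)$, where $\yy_0:=\yy$, and $(P_0,\yy_1)$ is
$(H_l(\yy^-)+\{\yy\},\yy^+)$ in the first case and $(\emptyset,\yy^-)$ in the
second. Continue with $A(\yy_k)=P_k+A(\yy_{k+1})$ for as long as $\yy_k$
exists. Each $P_k$ lies in $\LOfd$ by the first paragraph. The strings in
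$A(\yy_k)$ have length at least $k$, so every element of $A(\yy)$ lies in some
$P_k$, and
\begin{equation}\label{eq:sum}
A(\yy)=P_0+P_1+P_2+\cdots.
\end{equation}
By Remark \ref{rem:transport}, the $H$-class of $\yy_k$ determines both the
order type of $P_k$ and the $H$-class of $\yy_{k+1}$. As there are finitely
many $H$-classes, the sum \eqref{eq:sum} is finite or eventually periodic. Thus
$A(\yy)\in\LOfd$ by Remark \ref{rem:periodic}. Reversing the order and
exchanging the signs gives $Z(\yy)\in\LOfd$.

Finally, let $K$ be a block and $\ww$ its pivot. Then
$K=\{\zz\in H_l(\ww)\mid\zz\sim\ww\}$, so \eqref{eq:split} gives
\begin{equation}\label{eq:block}
K=Z(\ww^-)+\{\ww\}+A(\ww^+).
\end{equation}
Hence $K\in\LOfd$. By Remark \ref{rem:transport} its order type depends only on
the $H$-class of $\ww$, which leaves finitely many possibilities.
\end{proof}

\section{Computation of the order type}\label{sec:main}
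We can now prove \cite[Theorem~11.9]{SKSK}.

\begin{thm}\label{main}
The order $(H_l^i(\xx_0),<_l)$ lies in $\dLOfdb$ for every string $\xx_0$ and
every $i\in\{1,-1\}$.
\end{thm}
\begin{proof}
Adding a new minimum or maximum to a bounded discrete order keeps it bounded
and discrete. So by \eqref{eq:parity} and Proposition \ref{prop:basic}(1) it
suffices to show that $H_l(\xx)\in\LOfd$ for every string $\xx$. We use strong
induction on the number of $H$-classes that meet $H_l(\xx)$.

Condense $H_l(\xx)$ as in Definition \ref{defn:blocks}. If $\yy\in H_l(\xx)$
does not return, then $H_l(\yy)$ is a subset of $H_l(\xx)$ that misses the
$H$-class of $\xx$, so $H_l(\yy)\in\LOfd$ by induction. By Lemma
\ref{lem:blocks}, the blocks lie in $\LOfd$ and have finitely many order types.
By Proposition \ref{prop:copy} and Remark \ref{rem:transport}, the transports
$H_l(\xx)\to H_l(\xx')$ provide the maps $f$ required in Lemma
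\ref{lem:shuffle}. Hence either $H_l(\xx)$ is a single block, or
\begin{equation}\label{eq:formula}
H_l(\xx)\cong A(\xx)+\Xi(L_1,\dots,L_n)+Z(\xx),
\end{equation}
where $L_1,\dots,L_n$ are the order types of the inner blocks. In both cases
$H_l(\xx)\in\LOfd$.
\end{proof}

The proof did not need a list of the inner blocks. For computations such a list
is useful, and it is easy to supply.

\begin{cor}\label{cor:formula}
If $H_l(\xx)$ is not thin, then \eqref{eq:formula} holds, and $L_1,\dots,L_n$
are the order types of $Z(\ww^-)+\mathbf1+A(\ww^+)$ for those $\ww\in H_l(\xx)$
such that both $\ww^-$ and $\ww^+$ exist and return.
\end{cor}
\begin{proof}
The endpoints of $H_l(\xx)$ lie in distinct blocks, so \eqref{eq:formula}
holds. Suppose that $\ww^-$ and $\ww^+$ exist and return. Then $H_l(\ww^-)$ and
$H_l(\ww^+)$ contain transported copies of $H_l(\xx)$, and are not thin. So the
block of $\ww$ contains neither endpoint of $H_l(\ww)$. It is therefore inner
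with pivot $\ww$, and \eqref{eq:block} gives its order type.

Conversely, let $\ww$ be the pivot of an inner block $K$. If $H_l(\ww^-)$ were
thin, then $K$ would contain $\min H_l(\ww)$. As $K$ is not the first block,
this string would have an immediate predecessor in $H_l(\xx)$, also in $K$,
contrary to $K\subseteq H_l(\ww)$. Thus $H_l(\ww^-)$ contains a returning
string, so $\ww^-$ exists and returns. The same holds for $\ww^+$ by duality.
\end{proof}

\begin{exmp}
Let $\mathcal Q$ have one vertex and two loops $a$ and $b$, and let
$\rho=\{a^2,b^3,ab,ba\}$. Put $B:=b^{-1}$ and $\xx:=a$. The $H$-classes meeting
$H_l(a)$ are those of $a$, $Ba$ and $BBa$. We have
$$a^+=Ba,\qquad (Ba)^+=BBa,\qquad (Ba)^-\equiv_H(BBa)^-\equiv_Ha,$$
while $a^-$ and $(BBa)^+$ do not exist. Every $\yy\in H_l(a)$ returns and has
an infinite hammock. Iterating \eqref{eq:first} and its dual gives
$A(\yy)\cong\omega$ and $Z(\yy)\cong\omega^*$. Only the $H$-class of $Ba$
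contributes to the shuffle in Corollary \ref{cor:formula}, so
$$H_l(a)\cong\omega+\Xi(\omega^*+\mathbf1+\omega)+\omega^*
\cong\omega+\Xi(\zeta)+\omega^*.$$
Replacing $b^3$ by $b^2$ gives a domestic algebra in which no $\ww\in H_l(a)$
has both extensions $\ww^-$ and $\ww^+$. The shuffle is then empty, and the
same formula gives $H_l(a)\cong\omega+\omega^*$.
\end{exmp}

\end{document}
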